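\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{thmenum}{\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}\begin{enumerate}}{\end{enumerate}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Auttop}{\mathrm{Auttop}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{conventions}[equation]{Conventions}
\newtheorem{notation}[equation]{Notation}

\begin{document}
\title{Compact Projective Planes with Prescribed Automorphism Group}
\author{Claude}
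\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a second countable totally disconnected locally compact group
having an open subgroup without involutions. We show that $G$ is the full
automorphism group of a compact totally disconnected projective plane.
Modulo compact normal subgroups, the automorphism groups of such planes are
therefore exactly the second countable totally disconnected locally compact
groups. We also show that a compact plane with a fixed point free projectivity
has only one compact topology.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
\noindent
The continuous automorphisms of a compact projective plane form a second
countable locally compact group. This was proved by Salzmann \cite{szm} for
connected planes and by Grundh\"ofer \cite{gr86} in general; Burns and Spatzier
\cite{bs} proved it for irreducible compact buildings of rank at least~$2$.
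Much of the theory of compact buildings is concerned with the groups that arise
in this way. For a connected plane of finite dimension the group has dimension
at most~$78$, and at most~$40$ unless the plane is classical; see \cite{cpp} and
\cite[1.12]{retro}. For infinite totally disconnected buildings with the Moufang
property, the groups were determined by Grundh\"ofer, Kramer, Van Maldeghem and
Weiss \cite{gkvw}. Such a building lies at infinity of a locally finite
Bruhat-Tits building $X$, its topology is unique, and its automorphisms are
continuous and come from isometries of $X$.

We ask here which groups occur in the totally disconnected case when the
Moufang condition is dropped. The answer is that nearly all of them do, and
that projective planes suffice.

\begin{theorem}\label{thm1}
Let $G$ be a second countable totally disconnected locally compact group.
Suppose that some open subgroup of $G$ contains no involution. Then there are
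$2^{\aleph_0}$ pairwise non-isomorphic compact projective planes $\Delta$ with
the following properties.
\begin{thmenum}
\item The point set $P$ and the line set of $\Delta$ are Cantor sets.
\item No other topology makes $\Delta$ a compact plane, and every abstract
automorphism of $\Delta$ is continuous and type-preserving.
\item $\Auttop(\Delta)$ is isomorphic to $G$ as a topological group.
\item $\Delta$ is not Moufang. If $G$ is not compact, then $G$ has a dense
orbit on $P^m$ for every $m\ge1$.
\end{thmenum}
\end{theorem}

Thus, for example, every $\mathrm{SL}_n(\mathbb Q_p)$ and the automorphism group
$E_8(\mathbb Q_p)$ of the split Lie algebra of type $E_8$ are full automorphism
groups of compact planes. Up to a compact normal subgroup, no hypothesis on
involutions is needed, and we obtain a converse to the local compactness theorem.

\begin{corollary}\label{cor1}
The following hold.
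\begin{thmenum}
\item Every countable group and every second countable $p$-adic Lie group is the
automorphism group of a compact totally disconnected projective plane.
\item A topological group has the form $\Auttop(\Delta)/N$, with $\Delta$ a
compact totally disconnected projective plane and $N$ a compact normal subgroup,
if and only if it is second countable, totally disconnected and locally compact.
\end{thmenum}
\end{corollary}

The uniqueness of the topology in Theorem~\ref{thm1} comes from a general
criterion, which requires neither the Moufang condition nor an affine building.
The complex plane shows that some hypothesis is necessary.

\begin{theorem}\label{thm2}
Let $\Delta$ be a compact projective plane in which some projectivity of a line
onto itself has no fixed point. Then the topology of $\Delta$ is the only one
that makes $\Delta$ a compact plane, and so every abstract automorphism of
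$\Delta$ is continuous. The hypothesis is satisfied whenever $\Delta$ has an
epimorphism, continuous or not, onto a finite projective plane.
\end{theorem}

For planes without a topology, Mendelsohn \cite{men} realized every group as a
collineation group; see also Paolini \cite{pao}. These constructions rest on
Hall's free completion \cite{hall}, which does not yield a compact plane. We take
from them the idea of pinning down automorphisms by finite configurations.
The closest work in the compact case is that of Grundh\"ofer \cite{gr88}, who
studied disconnected planes by means of inverse limits and found examples that do
not come from affine buildings, and that of Radu \cite{radu}, who proved a
compactness criterion for sets of automorphisms of an arbitrary compact polygon.
The proof of Theorem~\ref{thm2} uses an infinite nested system of equations, a
device familiar from Dudley's work on automatic continuity \cite{dud}.

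Our planes are inverse limits of compact graphs on which $G$ acts as a shift.
In each of these graphs any two points have a common line and any two lines have
a common point, but not a unique one. The main task is to remove the circuits of
length~$4$, simultaneously for all translates under $G$, without losing any joins
or intersections.

We do not address the question \cite[1.4]{gkvw} of whether a chamber transitive
or strongly transitive group forces the Moufang condition.
Theorem~\ref{thm1}(iv) does show that a dense orbit on pairs consisting of an
apartment and one of its chambers is not enough, even if the group is a simple
$p$-adic Lie group. We also leave the following open; the hypothesis on
involutions enters only in Step~1 of the proof of Proposition~\ref{key}.

\begin{question}
{\em Does Theorem~\ref{thm1} hold for groups with involutions in every
neighborhood of the identity?}
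\end{question}

\begin{conventions}\label{conv}
Spaces are Hausdorff, and {\it clopen} means closed and open. We regard a
projective plane as a bipartite graph that contains a quadrangle and in which any
two distinct vertices of the same type have exactly one common neighbor. It is
{\it compact} if the points and the lines form compact spaces and incidence is
closed; this is the definition in \cite[6.1]{gkvw}. The group $\Aut(\Delta)$
consists of all graph automorphisms, dualities included. Its subgroup
$\Auttop(\Delta)$ of continuous elements carries the compact-open topology. An
{\it embedding} of graphs is an injective homomorphism.
\end{conventions}

\noindent
Theorem~\ref{thm2} is proved in Section~\ref{cont}. The construction occupies
Sections~\ref{lab} through~\ref{mark}, and Theorem~\ref{thm1} and
Corollary~\ref{cor1} are deduced in Section~\ref{final}.

\section{Continuity of automorphisms}\label{cont}
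\noindent
We use the following standard facts about a compact plane. The join $x\vee y$ of
distinct points and the intersection $x\wedge y$ of distinct lines are
continuous, since these maps have closed graphs. The topology is metrizable, and
it is determined by its restrictions to the point rows and line pencils
\cite[6.12 and 6.14]{gkvw}. Any two rows or pencils are related by a
projectivity, and the projectivities of a row onto itself form a doubly
transitive group.

\medskip\noindent
{\em Proof of Theorem}~\ref{thm2}.
Let $\tau$ and $\tau'$ be two topologies that make $\Delta$ a compact plane. We
call a map {\it admissible} if it is continuous for $\tau$ and for $\tau'$. Let
$L$ be a line, identified with its set of points, and let $\pi$ be a projectivity
of $L$ without fixed points. It suffices to show that $\tau$ and $\tau'$ agree on
$L$. We suppose that they do not.

\step{1}{There is an admissible map $F:L\to L$ that is neither constant nor
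surjective.}
Choose distinct points $c_1,c_2\notin L$ and put
$$f(x)=(x\vee c_1)\wedge(\pi(x)\vee c_2).$$
The two lines on the right meet $L$ in different points. Hence $f$ is defined on
all of $L$, it is admissible, and $f(x)\notin L$. If $f(x)\ne c_1$, then $f(x)$
determines $x$, and the same is true if $f(x)\ne c_2$. So $f$ is not constant.
Choose $c\in L$ off the line through two different values of $f$. Then
$x\mapsto f(x)\vee c$ is a nonconstant admissible map from $L$ to the pencil of
$c$, and it omits the value $L$. We compose it with a projectivity from this
pencil to $L$.

\step{2}{Every nonempty $\tau$-open subset of $L$ meets every nonempty
$\tau'$-open subset.}
The identity map from $(L,\tau)$ to $(L,\tau')$ is not continuous, so the
diagonal is not closed in the product of these two spaces. Its closure is
invariant under the doubly transitive group of projectivities, and is therefore
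all of $L\times L$. This is the claim. It implies that $L$ has no
$\tau$-isolated point.

\step{3}{A contradiction.}
Choose $\infty\in L\setminus F(L)$ and put $K=L\setminus\{\infty\}$. Introduce
coordinates in $K$, so that the nonvertical lines have the equations
$y=T(m,x,b)$; see \cite[\S22]{cpp}. The map $T:K^3\to K$ is composed of joins and
intersections, so it is admissible. We have $T(0,x,0)=0$, and $T(m,\cdot\,,b)$
takes any two prescribed values at two given distinct arguments for suitable
$m,b$. Put $F_{m,b}(x)=T(m,F(x),b)$ for $x\in L$.

Let $d$ and $d'$ be metrics on $L$ for $\tau$ and $\tau'$, and let
$\varepsilon>0$ be smaller than the $d$-diameter of $L$. We construct admissible
maps $H_k:L\to L$ whose images have $d$-diameter greater than $\varepsilon$,
starting with $H_0=\mathrm{id}$. Given $H_k$, there are $y_1,y_2\in K$ with
$d(H_k(y_1),H_k(y_2))>\varepsilon$, because $K$ is $\tau$-dense. Since $F$ is not
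constant, some $F_{m,b}$ takes both values $y_1$ and $y_2$. Hence the set of all
$(m,b)$ for which $H_kF_{m,b}(L)$ has $d$-diameter greater than $\varepsilon$ is
nonempty, and it is $\tau$-open. The set of all $(m,b)$ for which
$H_kF_{m,b}(L)$ has $d'$-diameter less than $1/(k+1)$ is $\tau'$-open, by
compactness of $L$, and contains $(0,0)$. By Step~2 these two sets have a common
element $(m,b)$. We put $H_{k+1}=H_kF_{m,b}$.

The sets $H_k(L)$ decrease and are $\tau$-compact, so their intersection contains
two points at $d$-distance at least $\varepsilon$. But its $d'$-diameter is $0$.
This contradiction shows that $\tau=\tau'$. An abstract automorphism carries
$\tau$ to another topology of the same kind, and hence is continuous.

\medskip
Finally, suppose that $\Delta$ maps onto a finite plane $\bar\Delta$. A finite
transitive group of degree at least~$2$ has an element without fixed points, so
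$\bar\Delta$ has a fixed point free projectivity $\bar\pi$. It is defined by a
closed sequence of lines and points, each one nonincident with the next. Choose
preimages of these elements in $\Delta$. Consecutive preimages are again
nonincident, and they define a projectivity $\pi$ that induces $\bar\pi$. Thus
$\pi$ has no fixed point.
\qed

\section{Labellings}\label{lab}
\noindent
This section contains the finite combinatorics on which the construction rests.
Indices are taken modulo~$4$.

\begin{notation}\label{blocks}
Let $X_0,X_1,X_2,X_3$ be disjoint compact totally disconnected spaces. The
elements of the sets $X_i\times X_{i+1}$ are called {\it arrows}. We are given a
closed set of arrows, called {\it edges}. An {\it $i$-arc from $x$ to $z$} is a
triple $(x,y,z)\in X_{i-1}\times X_i\times X_{i+1}$ such that $(x,y)$ and $(y,z)$
are edges. A {\it circuit} consists of an $i$-arc from $x$ to $z$ and an
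$(i+2)$-arc from $z$ to $x$. An {\it $i$-barrier} is a clopen set
$\beta\subseteq X_{i-1}\times X_{i+1}$ such that there is no $(i+2)$-arc from $z$
to $x$ when $(x,z)\in\beta$.

A {\it labelling} consists of a finite nonempty set $V$ of {\it labels} and a
relation $R_{xy}\subseteq V\times V$ for each arrow $(x,y)$, depending locally
constantly on $(x,y)$. We let $R_{yx}$ be the transpose of $R_{xy}$. A path
$(x,y,z)$ is {\it passable} for labels $\lambda$ at $x$ and $\lambda'$ at $z$ if
there is $\nu\in V$ with $(\lambda,\nu)\in R_{xy}$ and $(\nu,\lambda')\in R_{yz}$.
\end{notation}

\begin{proposition}\label{gadget}
Let $\beta_i$ be an $i$-barrier for each $i$. Let $H$ be a profinite group acting
continuously on each $X_i$ and preserving the edges and the sets $\beta_i$. Then
there is a labelling, with a continuous action of $H$ on $V$ satisfying
$R_{hx,hy}=hR_{xy}$, such that the following hold.
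\begin{enumerate}
\item[{\rm(L1)}] If $x$ and $x'$ lie in the same set $X_i$ {\rm(}possibly
$x=x'${\rm)} and are both joined to $y$ by an edge, then $(x,y,x')$ is passable
for all labels.
\item[{\rm(L2)}] The vertices of a circuit cannot be given labels that satisfy
all four relations.
\item[{\rm(L3)}] For any labels at $x\in X_{i-1}$ and $z\in X_{i+1}$, either all
$i$-arcs from $x$ to $z$ or all $(i+2)$-arcs from $z$ to $x$ are passable.
\item[{\rm(L4)}] If $(x,z)\in\beta_i$, then every $i$-arc from $x$ to $z$ is
passable for all labels.
\end{enumerate}
\end{proposition}

\begin{proof}
We call a labelling {\it good} if it satisfies (L1)--(L3). It {\it protects} an
$i$-barrier $\beta$ if (L4) holds with $\beta$ in place of $\beta_i$. The group
$H$ is ignored until Step~5.

\step{1}{Seven finite sets.}
Fix a set $\Omega$ with $256$ elements. For $0\le p\le6$ let $Y_p$ be the set of
all nonempty families of at most $2^p$ subsets of $\Omega$, each of size exactly
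$2^{6-p}$. Each such family involves at most $64$ elements of $\Omega$. Write
$F\le F'$ if every member of $F$ contains a member of $F'$. This relation is
transitive. Let $F\in Y_p$ and $F'\in Y_{p'}$. Then the following hold.
\begin{enumerate}
\item[(a)] If $q>p,p'$, then $F$ and $F'$ have a common upper bound in $Y_q$. If
$q<p,p'$, they have a common lower bound in $Y_q$.
\item[(b)] If $p<q<p'$ and $F\le F'$, then $F\le F''\le F'$ for some $F''\in Y_q$.
\item[(c)] If $F\not\le F'$, there is $T\in Y_0$ with $T\le F$ and $T\not\le F'$.
\item[(d)] If $T\in Y_0$, $T\not\le F$ and $q>p$, there is $F''\in Y_q$ with
$F\le F''$ and $T\not\le F''$.
\item[(e)] Each $Y_q$ contains a family that is incomparable with both $F$
and $F'$.
\item[(f)] If $p>p'$, then $F\not\le F'$.
\end{enumerate}
For the upper bound in (a), shrink each member of $F\cup F'$ to size $2^{6-q}$.
For the lower bound, take a single set containing a member of $F$ and a member of
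$F'$. For (b), choose a set of size $2^{6-q}$ between each member of $F$ and a
member of $F'$ that it contains. For (c), take a member of $F$ containing no
member of $F'$ and enlarge it to size $64$ by elements not involved in $F'$. For
(d), shrink each member of $F$ while keeping an element outside the unique member
of $T$. For (e), use only elements involved in neither $F$ nor $F'$. Assertion
(f) follows by comparing sizes.

\step{2}{Every barrier of the form $A\times B$, possibly empty, is protected by
some good labelling.}
We may assume that $A\subseteq X_0$ and $B\subseteq X_2$ are clopen. The vertices
of $X_3$ joined to $B$ and those joined to $A$ form disjoint compact sets. Let
$S\subseteq X_3$ be a clopen set containing the first and missing the second.
Assign heights as follows:
$$\begin{array}{c|ccccccc}
\text{set}&X_1&X_2\setminus B&X_3\setminus S&A&B&S&X_0\setminus A\\ \hline
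\text{height}&0&1&2&3&4&5&6
\end{array}$$
The height increases strictly along every edge that does not start in $X_0$. Let
$V=Y_0\times\dots\times Y_6$. For a label at a vertex $x$ of height $p$, let $F_x$
denote its component in $Y_p$. Define $R_{xy}$ by the condition $F_y\not\le F_x$
if $x\in X_0$ and $y\in X_1$, and by $F_x\le F_y$ for all other arrows $(x,y)$.

Then (L1) follows from (a) and (e), and (L2) from transitivity. Let $x\in X_0$
and $z\in X_2$ be labelled. If $F_z\le F_x$, all $3$-arcs from $z$ to $x$ are
passable by (b). Otherwise all $1$-arcs from $x$ to $z$ are passable by (c). By
(f), the second case always occurs when $(x,z)\in A\times B$. Now let $x\in X_1$
and $z\in X_3$ be labelled. If $F_x\le F_z$, all $2$-arcs from $x$ to $z$ are
passable by (b). Otherwise all $0$-arcs from $z$ to $x$ are passable by (d).

\step{3}{Combining good labellings.}
Fix $j$ and a clopen set $D\subseteq X_j$. The {\it cut} defined by $(j,D)$
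consists of the arrows that end in $D$ and the arrows that start in
$X_j\setminus D$. Every circuit has exactly one edge in the cut, and every arc has
at most one. Given finitely many good labellings $(V^m,R^m)$, define a labelling
on $\prod_mV^m$ as follows. On an arrow outside the cut we require all the
relations $R^m$, and on an arrow in the cut we require at least one of them.

This labelling satisfies (L1). It satisfies (L2) because a relation $R^m$ that
holds on the cut edge of a labelled circuit would hold on all four edges. An arc
with no edge in the cut is passable if and only if it is passable for every $m$.
An arc with an edge in the cut is passable if and only if it is passable for some
$m$; the remaining components are subject to just one relation each, which can be
satisfied by (L1).

To check (L3), we may assume that arcs exist in both directions. Every $i$-arc
from $x$ to $z$ forms a circuit with every $(i+2)$-arc from $z$ to $x$. Hence all
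arcs of one kind, say the first, avoid the cut, and all arcs of the other kind
meet it. If the arcs of the first kind are not all passable, this is already so
for some $m$. Then all arcs of the second kind are passable for this $m$, and
hence for the combination. So the combination is good.

\step{4}{Some good labelling protects all four barriers.}
Partition each $X_i$ into finitely many clopen cells so that each $\beta_i$ is a
union of products of two cells. Discard those products that do not contain the
ends of any $i$-arc. We show that every set $\mathcal F$ of the remaining
products is protected by a good labelling. For $|\mathcal F|\le1$ this is Step~2.

Let $\rho\subseteq\beta_i$ and $\rho'\subseteq\beta_{i'}$ be distinct members of
$\mathcal F$. We claim that some cut meets all $i$-arcs with ends in $\rho$ and
all $i'$-arcs with ends in $\rho'$. If $i'\ne i+2$, a suitable set
$X_j\times X_{j+1}$ will do; it is the cut defined by $(j,\emptyset)$. Otherwise
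we may assume that $i=1$, $\rho=A\times B$ and $\rho'=B'\times A'$. Since $\rho$
is a barrier and $\rho'$ contains the ends of a $3$-arc, we have $A\ne A'$ or
$B\ne B'$. In the first case we use $(0,A')$, and in the second $(2,B)$.

By induction there are good labellings protecting $\mathcal F\setminus\{\rho\}$
and $\mathcal F\setminus\{\rho'\}$. By Step~3, their combination along this cut
protects $\mathcal F$.

\step{5}{Symmetrization.}
Let $(V,R)$ be as in Step~4 and put $R^h_{xy}=R_{h^{-1}x,h^{-1}y}$ for $h\in H$.
Each $R^h$ satisfies (L1)--(L4). Since $R$ is locally constant, $R^h$ depends only
on the coset $hH'$, for some open subgroup $H'$ of $H$. We combine these
labellings along the cut $X_0\times X_1$ and let $H$ permute the factors of
$V^{H/H'}$. The result has all the required properties.
\end{proof}

\section{Approximate planes}\label{approx}
\noindent
From now on $G$ is as in Theorem~\ref{thm1}. In this section we introduce the
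graphs of which our planes will be limits.

\begin{notation}\label{sites}
By van Dantzig's theorem, $G$ has a compact open subgroup $U$ without
involutions. Let $U_1\supseteq U_2\supseteq\cdots$ be open normal subgroups of $U$
with trivial intersection. The countably many cosets $t=gU$ are called
{\it sites}. We put $G_t=gUg^{-1}$ and $G_{t,k}=gU_kg^{-1}$.

For an open subgroup $H$ of $U$ and a compact $H$-space $V$, let $I_H(V)$ be the
set of maps $x:G\to V$ with $x(gh)=h^{-1}x(g)$ for $g\in G$ and $h\in H$. With the
topology of pointwise convergence it is homeomorphic to $V^{G/H}$, and $G$ acts on
it continuously by $(gx)(g')=x(g^{-1}g')$.

A {\it vertex space} consists of two copies of a product
$$I_{H_0}(V_0)\times I_{H_1}(V_1)\times\dots\times I_{H_r}(V_r),\qquad r\ge1,$$
whose elements are called {\it points} and {\it lines} respectively. We always
have $H_0=H_1=U$ and
$$V_0=U\times\{0,1\}^{\mathbb N},\qquad V_1=\mathbb Z/7,$$
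where $U$ acts on itself by left multiplication and acts trivially on
$\{0,1\}^{\mathbb N}$ and $\mathbb Z/7$. The sets $V_j$ with $j\ge2$ are finite
and nonempty.

A {\it coordinate} is a pair $c=(j,t)$, consisting of a {\it level}
$j\in\{0,\dots,r\}$ and a site $t$. For a vertex $x$, we let $x_c$ be the
restriction of the $j$th component of $x$ to $t$. The values $x_c$ can be
prescribed independently. The value $x_{(0,t)}$ determines a sequence in
$\{0,1\}^{\mathbb N}$, whose terms we call the {\it digits} of $x$ at $t$. We
regard $x_{(1,t)}$ as an element of $\mathbb Z/7$.

A {\it feature} is one of the following finite partitions of the vertex space
into clopen {\it cells}. A coordinate $c$ of positive level has one feature, the
partition by the value of $x_c$. The coordinate $(0,t)$, where $t=gU$, has a
feature $\mu_t^k$ for each $k\ge1$. It is the partition by the first $k$ digits at
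$t$ together with the class in $U/U_k$ of the $U$-component of $x(g)$. The level
and the site of a feature are those of its coordinate.

The group $G$ permutes the coordinates and the features. The group $G_t$ permutes
the cells of $\mu_t^k$, and the stabilizer in $G_t$ of each of these cells is
$G_{t,k}$.
\end{notation}

\begin{definition}\label{defapp}
An {\it approximate plane} is a bipartite graph $\Gamma$ on a vertex space,
together with the following data for each coordinate $c$: a finite set $D(c)$ of
features of lower level than $c$, and a clopen set $\cA_c$ of triples $(u,v,w)$ of
vertices, with $u,v$ of one type and $w$ of the other. We require:
\begin{enumerate}
\item[(A1)] $D(gc)=gD(c)$ and $\cA_{gc}=g\cA_c$ for all $g\in G$. Whether
$(u,v,w)$ lies in $\cA_c$ depends only on $u$, $v$, $w_c$ and the cells of the
features in $D(c)$ that contain $w$.
\item[(A2)] $w$ is a common neighbor of $u$ and $v$ if and only if
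$(u,v,w)\in\cA_c$ for all $c$. Here $u=v$ is allowed.
\item[(A3)] If $(u,v,w)\in\cA_{c'}$ for all $c'$ of lower level than $c$, then
$w_c$ can be changed so that $(u,v,w)\in\cA_c$.
\end{enumerate}
\end{definition}

\begin{example}\label{start}
Let $r=1$ and join a point $x$ to a line $y$ if
$x_{(1,t)}+y_{(1,t)}\in\{1,2,4\}$ for every site $t$. At a single site this is
the incidence relation of the plane of order~$2$. We obtain an approximate plane
$\Gamma_0$, with all $D(c)$ empty and no condition at level~$0$.
\end{example}

\begin{lemma}\label{basic}
In an approximate plane the following hold.
\begin{thmenum}
\item Let $C$ be a set of coordinates that contains, along with each $c$, the
coordinates of the features in $D(c)$. If $(u,v,w)\in\cA_c$ for all $c\in C$, then
$u$ and $v$ have a common neighbor that agrees with $w$ on $C$. In particular, any
two vertices of the same type have a common neighbor.
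\item For every clopen set $W$ of vertices, the pairs of vertices with a common
neighbor in $W$ form a clopen set.
\item Adjacency is closed and $G$-invariant. For some $k$, it is unaffected by
changing digits beyond the $k$th, at any set of sites.
\end{thmenum}
\end{lemma}

\begin{proof}
For (i), go through the levels in increasing order and apply (A3) to the
coordinates outside $C$. By (A1), such a change affects no condition in $C$ and
no other condition of the same or lower level.

For (ii), choose a finite set $C$ as in (i) such that membership in $W$ depends
only on the type and the coordinates in $C$. By (i), the set in question is the
projection of the clopen set of triples $(u,v,w)\in\bigcap_{c\in C}\cA_c$ with
$w\in W$. A projection along a compact factor is open and closed.

Assertion (iii) follows from (A1) and (A2), since each $\cA_c$ depends on finitely
many digits and the coordinates fall into finitely many $G$-orbits.
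\end{proof}

\begin{notation}\label{ext}
Let $\Gamma$ be an approximate plane, let $H$ be an open subgroup of $U$ and let
$V$ be a finite nonempty set on which $H$ acts continuously. Suppose that a
relation $R_{xy}\subseteq V\times V$ is given for every point $x$ and every line
$y$, that it is locally constant in $(x,y)$ and that $R_{hx,hy}=hR_{xy}$ for
$h\in H$. Transposes and passable paths are defined as in \ref{blocks}. Let
$\Gamma^R$ be the graph on the pairs $(x,\lambda)$, with $x$ a vertex of $\Gamma$
and $\lambda\in I_H(V)$, in which $(x,\lambda)$ and $(y,\lambda')$ are adjacent if
$x$ and $y$ are adjacent and
$$(\lambda(g),\lambda'(g))\in R_{g^{-1}x,\,g^{-1}y}\quad\text{for all }g\in G.$$
The condition at $g$ depends only on $gH$, and the values of $\lambda$ on different
cosets are independent. This has two consequences.
\begin{thmenum}
\item A common neighbor $w$ of $u$ and $v$ lifts to a common neighbor of
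$(u,\lambda)$ and $(v,\lambda')$ if and only if, for every $g$, the path
$g^{-1}(u,w,v)$ is passable for the labels $\lambda(g)$ and $\lambda'(g)$.
\item A graph homomorphism $\phi:\Phi\to\Gamma$ lifts to $\Gamma^R$ if and only
if, for every $g$, the vertices of $\Phi$ can be labelled so that each edge
$\{z,z'\}$ satisfies the relation $R_{g^{-1}\phi(z),\,g^{-1}\phi(z')}$.
\end{thmenum}
\end{notation}

\begin{lemma}\label{crit}
In the situation of {\rm\ref{ext}}, regard the sets $\cA_c$ as sets of triples
$(\hat u,\hat v,w)$ with $\hat u,\hat v$ in $\Gamma^R$. Suppose that they have
clopen subsets $\cA'_c$ satisfying {\rm(A1)} and {\rm(A3)} with the same sets
$D(c)$. Suppose also that $(\hat u,\hat v,w)$ lies in all $\cA'_c$ exactly when
$w$ lifts to a common neighbor of $\hat u$ and $\hat v$. Then $\Gamma^R$ is an
approximate plane in which the old coordinates keep their sets $D(c)$. In
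particular, this holds if all paths of length~$2$ in $\Gamma$ are passable for all
labels.
\end{lemma}

\begin{proof}
The factor $I_H(V)$ forms the new level $r+1$. For $c=(r+1,t)$, let $\cA'_c$
consist of the triples of vertices of $\Gamma^R$ for which both relations in
\ref{ext} hold for all $g\in t$. This set is clopen. It depends on the old part of
the third vertex through finitely many features. As features have finite
$G_t$-orbits, we can choose these finite sets $D(c)$ equivariantly. Now (A1) and
(A2) are clear, and (A3) holds at the new level because every $w$ satisfying all
the conditions of lower level lifts.
\end{proof}

\begin{definition}\label{defref}
A {\it refinement} of $\Gamma$ is an approximate plane obtained from $\Gamma$ by
finitely many applications of Lemma~\ref{crit}. It maps onto $\Gamma$ by a
$G$-equivariant graph homomorphism. We identify features and clopen sets of
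$\Gamma$ with their preimages.

A {\it marking} of $\Gamma$ is a type-preserving homomorphism
$\phi:\Phi\to\Gamma$, where $\Phi$ is a finite bipartite graph without circuits of
length~$4$, for which there is a number $k$ with the following property: for every
site $t$, distinct vertices of $\Phi$ are mapped to distinct cells of $\mu_t^k$.
We then say that $k$ {\it separates} $\phi$. In this case $k$ also separates all
translates and all lifts of $\phi$.
\end{definition}

\section{Removing circuits of length four}\label{circ}
\noindent
We come to the main step in the proof of Theorem~\ref{thm1}.

\begin{definition}\label{res}
A pair $(a,b)$ of features is {\it resolved} in $\Gamma$ if two points in different
cells of $a$ never have two common neighbors in different cells of $b$. This
property passes to all translates $(ga,gb)$ and to all refinements.
\end{definition}

\begin{proposition}\label{key}
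Let $\phi$ be a marking of an approximate plane $\Gamma$ and let $a,b$ be features.
Then $\Gamma$ has a refinement in which $(a,b)$ is resolved and to which $\phi$
lifts.
\end{proposition}

\begin{proof}
Let $s$ and $t$ be the sites of $a$ and $b$. After translating the pair, we may
assume that $t=U$. Write $D(a)$ and $D(b)$ for the sets attached to the
coordinates of $a$ and $b$. The {\it weight} of $(a,b)$ is twice the sum of their
levels, plus~$1$ if $s\ne t$. We argue by induction on the weight, for all
$\Gamma$ and $\phi$ at once. We call $a$ {\it special} if it has level $0$ and
$s=t$, and likewise for $b$.

\step{1}{Reduction to four clopen sets.}
Let $N$ be the open subgroup of $G$ fixing $s$, $t$ and all cells of $a$ and $b$.
Since $U$ has no involutions, the decreasing compact sets
$\{g\in G_t;\ g^2\in G_{t,k}\}$ intersect in $\{1\}$, and similarly for $s$. So we
can choose $k$ separating $\phi$ such that
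\begin{equation}\label{sq}
e\in\{s,t\},\quad g\in G_e,\quad g^2\in G_{e,k}\quad\Longrightarrow\quad g\in N.
\end{equation}
In particular $G_{s,k}$ and $G_{t,k}$ lie in $N$. Put $H=G_{s,k}\cap G_{t,k}$.

The following pairs have smaller weight than $(a,b)$:
\begin{itemize}
\item $(a',b)$ for $a'\in D(a)$, and $(a,b')$ for $b'\in D(b)$;
\item $(\mu_t^k,b)$ if $a$ is not special, and $(a,\mu_s^k)$ if $b$ is not special.
\end{itemize}
By induction, we may assume that all of them are resolved. Refinements do not
change $D(a)$ and $D(b)$, so this assumption persists.

Choose distinct cells $B_0,B_2$ of $a$ and distinct cells $B_1,B_3$ of $b$. Choose
cells $M_0,M_2$ of $\mu_t^k$, with $M_0=M_2$ unless $a$ is special, and cells
$M_1,M_3$ of $\mu_s^k$, with $M_1=M_3$ unless $b$ is special. Let $X_i$ be the set
of points in $B_i\cap M_i$ for $i=0,2$, and the set of lines in $B_i\cap M_i$ for
$i=1,3$. With the edges of $\Gamma$, these sets are as in \ref{blocks}, and $H$
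preserves each of them. Every configuration excluded in \ref{res} is a circuit for
one of these finitely many choices. It therefore suffices to treat one choice, and
to find a refinement that has no such circuit and to which $\phi$ lifts.

Let $\beta_i$ be the set of pairs in $X_{i-1}\times X_{i+1}$ having no common
neighbor in $X_{i+2}$. By Lemma~\ref{basic}(ii) it is an $i$-barrier. Let $(V,R)$
be the labelling given by Proposition~\ref{gadget}. Put $R_{xy}=V\times V$ for all
other pairs consisting of a point and a line, and form $\Gamma^R$.

We call a pair of points {\it contested} if one lies in $X_0$, the other lies in
$X_2$, and they have common neighbors in both $X_1$ and $X_3$. In Steps 2--4 we
treat pairs of points. The same arguments apply to pairs of lines, with $(a,s)$
and $(b,t)$ interchanged. For $i=1,3$ put $X_i'=B_i\cap M_i$ if $b$ is special and
$X'_i=B_i$ otherwise. Membership in $X_i'$ depends only on the coordinate $c$
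of~$b$.

\step{2}{The common neighbors of a contested pair all lie in the same cells of the
features in $D(b)$. Such a neighbor lies in $X_i$ if and only if it lies in
$X_i'$.}
The two points lie in different cells of $a$, so the first claim holds because the
pairs $(a,b')$ are resolved. The second is trivial if $b$ is special. Otherwise
$(a,\mu_s^k)$ is resolved, so all common neighbors lie in one cell of $\mu_s^k$,
and this cell is $M_1=M_3$.

\step{3}{If $g\in G_t$ and both $\{u,v\}$ and $\{gu,gv\}$ are contested, then
$g\in H$.}
Let $u\in X_0$ and $v\in X_2$. Suppose first that $gu\in X_2$, so that
$gv\in X_0$. Then $gM_0=M_2$ and $gM_2=M_0$, whence $g^2\in G_{t,k}$. By
\eqref{sq} we have $g\in N$, which contradicts $u\in B_0$ and $gu\in B_2$. Thus
$gu\in X_0$. Hence $gM_0=M_0$ and $g\in G_{t,k}\subseteq N$.

If $b$ is special, then $s=t$ and we are done. Otherwise let $w$ be a common
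neighbor of $u$ and $v$. By the proof of Step~2, both $w$ and $gw$ lie in $M_1$.
Since $g\in N\subseteq G_s$, we get $gM_1=M_1$ and $g\in G_{s,k}$.

\step{4}{$\Gamma^R$ is a refinement of $\Gamma$.}
Let $\hat u=(u,\lambda)$ and $\hat v=(v,\lambda')$ be points of $\Gamma^R$, let $w$
be a common neighbor of $u$ and $v$, and let $g\in G$. Consider the path
$g^{-1}(u,w,v)$ with the labels $\lambda(g)$ and $\lambda'(g)$. By (L1), it is
passable unless it or its reverse is an arc. By (L4), such an arc is passable
unless $g^{-1}\{u,v\}$ is contested.

Suppose that this pair is contested. By (L2) and (L3), there is a unique
$i\in\{1,3\}$ such that the path is passable whenever $w\in gX_{i+2}$ and is never
passable when $w\in gX_i$. We then call the set $gX_i'$ {\it forbidden} for
$(\hat u,\hat v)$. It depends only on the coset $gH$. By Step~2 and
\ref{ext}(i), a common neighbor $w$ lifts if and only if it lies in no forbidden
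set.

Let $c'$ be a translate of $c$. By Step~3, at most one coset $gH$ with $gc=c'$
gives a forbidden set. We obtain $\cA'_{c'}$ from $\cA_{c'}$ by deleting the
triples $(\hat u,\hat v,w)$ with $w$ in this set, if there is one. For pairs of
points, the conditions at all other coordinates are left unchanged.

We check the hypotheses of Lemma~\ref{crit}. Axiom (A1) holds because the deletion
is equivariant and depends only on $\hat u$, $\hat v$ and $w_{c'}$. For fixed $g$,
the pairs $(\hat u,\hat v)$ with $g^{-1}\{u,v\}$ contested form a clopen set, by
Lemma~\ref{basic}(ii). It is the disjoint union of two closed sets, on which some
$1$-arc, respectively some $3$-arc, is passable. Both are therefore clopen. Only
finitely many cosets $gH$ satisfy $gc=c'$, so $\cA'_{c'}$ is clopen.

It remains to check (A3) at $c'$ when there is a forbidden set $gX_i'$. Let $w$
satisfy all conditions of lower level. By Lemma~\ref{basic}(i), it agrees at all
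lower levels with a common neighbor of $u$ and $v$. Choose a common neighbor
$w'\in gX_{i+2}$. By Step~2, $w$ and $w'$ lie in the same cells of the features in
$D(c')$. If we replace $w_{c'}$ by $w'_{c'}$, then $(u,v,w)\in\cA_{c'}$ by (A1),
and $w\notin gX_i'$. Thus (A3) holds.

\step{5}{Conclusion.}
By (L2), applied at $g=1$, no circuit through $X_0,\dots,X_3$ lifts to $\Gamma^R$.
Let $g\in G$. Since $k$ separates $\phi$, the map $g^{-1}\phi$ sends at most one
vertex of $\Phi$ into each $X_i$. As $\Phi$ has no circuit of length~$4$, the edges
of $\Phi$ that are mapped into the union of the $X_i$ form a forest. By (L1), a
forest can be labelled one vertex at a time. So $\phi$ lifts by \ref{ext}(ii).
\end{proof}

\section{Marked subgraphs}\label{mark}
\noindent
Markings will be used to exclude automorphisms outside $G$. We need to enlarge a
marking and to destroy unwanted copies of the marked graph.

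\begin{definition}\label{tight}
A finite graph is {\it rich} if it has an orientation in which every vertex has
out-degree at least~$2$, and in which some vertex, the {\it root}, has out-degree
at least~$3$ and can reach every vertex by a directed path.
\end{definition}

\begin{lemma}\label{kill}
Let $\phi:\Phi\to\Gamma$ be a marking, let $Z$ be a rich graph and let
$(X_z)_{z\in Z}$ be disjoint clopen sets of vertices of $\Gamma$. Call a
homomorphism $\psi$ defined on $Z$ \emph{transversal} if $\psi(z)\in X_z$ for all
$z$. Suppose that no map $g\phi\iota$, with $g\in G$ and $\iota:Z\to\Phi$ an
embedding, is transversal. Then $\Gamma$ has a refinement to which $\phi$ lifts and
into which there is no transversal homomorphism.
\end{lemma}

\begin{proof}
Let $k$ separate $\phi$. By subdividing the sets $X_z$ and treating the resulting
families one after another, we may assume that each $X_z$ lies in a cell of
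$\mu_U^k$. Let $n(z)$ be the out-degree of $z$, reduced by~$1$ at the root. Then
$n(z)\ge2$, and $\sum n(z)$ is one less than the number of edges of $Z$.

A label $\lambda\in V$ assigns to each $z$ a set $\lambda_z$ of at most $n(z)$
edges of $Z$ containing $z$. If $e=\{z,z'\}$ is an edge of $Z$, $x\in X_z$ is a
point and $y\in X_{z'}$ is a line, let $R_{xy}$ consist of the pairs
$(\lambda,\lambda')$ with $e\in\lambda_z\cup\lambda'_{z'}$. In all other cases let
$R_{xy}=V\times V$. Let $H$ be the subgroup of $U$ preserving every $X_z$, acting
trivially on $V$.

Every path of length~$2$ is passable, since the label of its middle vertex can
contain both edges involved. So $\Gamma^R$ is a refinement by Lemma~\ref{crit}. A
transversal homomorphism into $\Gamma^R$ would cover the edges of $Z$ by sets of
total size at most $\sum n(z)$, which is impossible.

Let $g\in G$. The map $g^{-1}\phi$ sends at most one vertex of $\Phi$ into each
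$X_z$. So the edges of $\Phi$ that are subject to a condition correspond
injectively to edges of $Z$. By hypothesis, some edge $e$ of $Z$ does not occur.
Choose a simple directed path from the root to the tail of $e$. Assign each edge of
this path to its head, and each remaining edge other than $e$ to its tail. Then
each $z$ receives at most $n(z)$ edges, and this gives the labels required in
\ref{ext}(ii).
\end{proof}

\begin{notation}\label{Phi}
For a prime $p$, let $\Pi_p$ be the incidence graph of the plane over
$\mathbb F_p$. If $p\ge5$, orienting $\Pi_p$ along an Euler tour shows that it is
rich, with any vertex as root.

Fix an infinite set $\mathcal P=\{p_0<p_1<\cdots\}$ of primes with $p_0\ge5$. For
$m\ge0$, take the tree with vertices $z_0,\dots,z_{2m}$ formed by the paths
$(z_0,z_{2i-1},z_{2i})$ for $1\le i\le m$. Attach a copy of $\Pi_{p_j}$ at $z_j$ for
each $j$, by identifying one of its vertices with $z_j$. We call the resulting
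bipartite graph $\Phi_m$ and declare $z_0$ to be a point. It has no circuit of
length~$4$. It is rich, as we see by orienting the tree away from $z_0$. Put
$\Phi_\infty=\bigcup_m\Phi_m$.
\end{notation}

\begin{lemma}\label{rigid}
The graph $\Pi_p$ embeds in $\Phi_\infty$ only if $p\in\mathcal P$. For $m\ge1$,
every embedding of $\Phi_m$ in $\Phi_\infty$ fixes $z_0,\dots,z_{2m}$.
\end{lemma}

\begin{proof}
The graph $\Pi_p$ is $2$-connected, so its image under an embedding lies in one of
the attached graphs $\Pi_{p_j}$, and forms a subplane of it. The plane over a prime
field has no proper subplanes. Hence $p=p_j$ and the image is all of $\Pi_{p_j}$.
An embedding of $\Phi_m$ therefore maps $\Pi_{p_j}$ onto itself for $j\le2m$. The
vertex $z_j$ has a neighbor in $\Phi_m$ outside $\Pi_{p_j}$, and it is the only
vertex of $\Pi_{p_j}$ with such a neighbor in $\Phi_\infty$. So $z_j$ is fixed.
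\end{proof}

We say that a point $x$ has {\it finite support} if $x_{(1,t)}=0$ for all but
finitely many sites $t$.

\begin{lemma}\label{grow}
Every approximate plane $\Gamma$ has a marking defined on $\Phi_0$. If
$\phi:\Phi_m\to\Gamma$ is a marking and $O$ is a nonempty clopen set of points,
then $\phi$ extends to a marking of $\Gamma$ defined on $\Phi_{m+1}$ such that
$\phi(z_{2m+2})$ lies in $O$ and has finite support.
\end{lemma}

\begin{proof}
We prove the second assertion; the first is proved in the same way. Choose
$x\in O$ of finite support and a common neighbor $w$ of $\phi(z_0)$ and $x$. Map all
new points of $\Phi_{m+1}$ to $x$ and all new lines to $w$. This is a homomorphism
extending $\phi$.

Choose $k$ separating $\phi$ and so large that neither adjacency nor $O$ depends on
digits beyond the $k$th; see Lemma~\ref{basic}(iii). Choose $l$ with
$2^l\ge|\Phi_{m+1}|$. At each site, change the digits in positions
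$k+1,\dots,k+l$ of the images of the new vertices, so that these strings differ
from each other and from those of the old vertices. The result is still a
homomorphism, and it is separated by $k+l$.
\end{proof}

\section{The proofs of Theorem~\ref{thm1} and Corollary~\ref{cor1}}\label{final}
\noindent
{\em Proof of Theorem}~\ref{thm1}.
Fix $\mathcal P$ as in \ref{Phi}. We start with the approximate plane $\Gamma_0$ of
Example~\ref{start} and a marking defined on $\Phi_0$. We build a sequence of
approximate planes $\Gamma_n$, each a refinement of the preceding one, with
markings that lift and extend one another. Each $\Gamma_n$ gives rise to countably
many tasks of three kinds.
\begin{itemize}
\item For a pair of features, apply Proposition~\ref{key}.
\item For a nonempty clopen set of points, apply Lemma~\ref{grow}.
\item For a rich graph $Z$ and disjoint clopen sets $(X_z)_{z\in Z}$, apply
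Lemma~\ref{kill} if its hypothesis holds at that moment, and otherwise do nothing.
\end{itemize}
By a diagonal enumeration, we arrange that every task arising at any stage is
carried out at some later stage.

Let $\Delta$ be the inverse limit of the graphs $\Gamma_n$. Its set $P$ of points
and its set of lines are Cantor sets, incidence is closed, and $G$ acts
continuously on $\Delta$. The markings define an embedding
$\phi:\Phi_\infty\to\Delta$.

By Lemma~\ref{basic}(i) and compactness, any two vertices of the same type have a
common neighbor. Distinct vertices of the same type lie in different cells of some
feature, and all pairs of features are resolved. So $\Delta$ has no circuit of
length~$4$. Since it contains $\Pi_{p_0}$, it is a compact projective plane. This
proves (i). The map $x\mapsto x_{(1,U)}$ is an epimorphism onto the plane of
order~$2$. By Theorem~\ref{thm2}, the topology of $\Delta$ is unique and
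$\Aut(\Delta)=\Auttop(\Delta)$.

Let $Z$ be rich and let $\psi:Z\to\Delta$ be an embedding. Then
\begin{equation}\label{limit}
\psi\text{ lies in the closure of }
\{g\phi\iota;\ g\in G,\ \iota:Z\to\Phi_\infty\text{ an embedding}\}.
\end{equation}
Indeed, $\psi$ has arbitrarily small neighborhoods $\prod X_z$, where the $X_z$ are
disjoint clopen sets coming from some $\Gamma_n$. Since $\psi$ exists, the
hypothesis of Lemma~\ref{kill} failed when the corresponding task was carried out.
So this neighborhood contains some $g\phi\iota$.

By \eqref{limit} and Lemma~\ref{rigid}, for a prime $p\ge5$ the graph $\Pi_p$
embeds in $\Delta$ if and only if $p\in\mathcal P$. Different sets $\mathcal P$
therefore give non-isomorphic planes. Moreover $\Delta$ is not Moufang, since a
Moufang plane is coordinatized, with respect to any quadrangle, by an alternative
division ring of one fixed characteristic.

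Now let $h\in\Aut(\Delta)$ and put $x_i=\phi(z_{2i})$ for $i\ge1$. These points
have finite support and are dense in $P$. We apply \eqref{limit} to the restriction
of $h\phi$ to $\Phi_m$. By Lemma~\ref{rigid}, the tuple $(hx_1,\dots,hx_m)$ lies in
the closure of the $G$-orbit of $(x_1,\dots,x_m)$ for every $m$. In particular, $h$
preserves types, and (ii) is proved.

Let $W=\{x\in P;\ x_{(1,U)}\ne0\}$. Since $h$ is a homeomorphism, $hx_j\in W$ for
some $j$. As $x_j$ has finite support, the set
$$K=\{g\in G;\ gx_j\in W\}$$
is a finite union of cosets of $U$, and so is compact. Since $W$ is open, for
$m\ge j$ the tuple $(hx_1,\dots,hx_m)$ lies in the closure of $K(x_1,\dots,x_m)$,
which is a closed set. By compactness of $K$, there is a single $g\in K$ with
$gx_i=hx_i$ for all $i$. Then $g$ and $h$ agree on $P$, and hence on $\Delta$.

The action of $G$ is faithful: an element outside $U$ moves the site $U$, and a
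nontrivial element of $U$ changes the coordinate $(0,U)$ of every vertex. Thus
$G\to\Auttop(\Delta)$ is a continuous bijective homomorphism. The group
$\Auttop(\Delta)$ is locally compact \cite[6.15]{gkvw} and $G$ is
$\sigma$-compact. By the open mapping theorem \cite[2.2]{gkvw}, this homomorphism
is a homeomorphism. This proves (iii).

Suppose, finally, that $G$ is not compact. The space $P^m$ is a product indexed by
the sites. Let $O$ and $O'$ be nonempty clopen subsets of it. They depend only on a
finite set $S$ of sites. The elements $g$ with $gS\cap S\ne\emptyset$ form a compact
set, and for any other $g$ we have $gO\cap O'\ne\emptyset$. By Baire's theorem, $G$
has a dense orbit on $P^m$. This completes the proof of (iv).
\qed

\medskip\noindent
{\em Proof of Corollary}~\ref{cor1}.
Discrete groups and $p$-adic Lie groups have torsion-free open subgroups; see
\cite{ddms} for the latter. So (i) follows from Theorem~\ref{thm1}.

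If $\Delta$ is a compact totally disconnected plane, then $\Auttop(\Delta)$ is
second countable and locally compact \cite[6.15]{gkvw}. It is totally disconnected
because it acts faithfully on a totally disconnected space. These properties pass to
quotients by compact normal subgroups.

Conversely, let $G$ be any group with these three properties and let $U$ be a
compact open subgroup. Choose a continuous epimorphism $\pi:F\to U$, where $F$ is a
second countable free profinite group. Such a group is torsion-free \cite{rz}. We
pull $\pi$ back along the Kaloujnine--Krasner embedding in a wreath product, as
follows. Let $T\ni1$ be a set of representatives for $G/U$, and write
$gt=(g\cdot t)\,c(g,t)$ with $g\cdot t\in T$ and $c(g,t)\in U$. Put
$$\tilde G=\{(g,f)\in G\times F^T;\ \pi(f(t))=c(g,t)\text{ for all }t\in T\},$$
with the product $(g,f)(g',f')=(gg',\,t\mapsto f(g'\cdot t)f'(t))$. This is a closed
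subgroup of a semidirect product $G\ltimes F^T$, so it is second countable, totally
disconnected and locally compact. The projection $\tilde G\to G$ is surjective, and
its kernel $N=(\ker\pi)^T$ is compact and torsion-free. Thus $\tilde G/N\cong G$.

Let $\tilde U$ be the preimage of $U$. The map $(g,f)\mapsto f(1)$ is a homomorphism
from $\tilde U$ to $F$. Its kernel lies in $N$, because $c(g,1)=g$ for $g\in U$. So
the open subgroup $\tilde U$ is torsion-free, and Theorem~\ref{thm1} applies
to $\tilde G$.
\qed

\begin{thebibliography}{99}
\bibitem{bs} K. Burns and R. Spatzier, On topological Tits buildings and their
classification, {\it Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf65} (1987), 5--34.
\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal,
{\it Analytic pro-$p$ groups}, 2nd edition, Cambridge University Press, Cambridge, 1999.
\bibitem{dud} R. M. Dudley, Continuity of homomorphisms, {\it Duke Math. J.}
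{\bf28} (1961), 587--594.
\bibitem{gr86} T. Grundh\"ofer, Automorphism groups of compact projective planes,
{\it Geom. Dedicata} {\bf21} (1986), 291--298.
\bibitem{gr88} T. Grundh\"ofer, Compact disconnected planes, inverse limits and
homomorphisms, {\it Monatsh. Math.} {\bf105} (1988), 261--277.
\bibitem{gkvw} T. Grundh\"ofer, L. Kramer, H. Van Maldeghem and R. M. Weiss, Compact
totally disconnected Moufang buildings, {\it Tohoku Math. J.} {\bf64} (2012), 333--360.
\bibitem{hall} M. Hall, Projective planes, {\it Trans. Amer. Math. Soc.} {\bf54}
(1943), 229--277.
\bibitem{men} E. Mendelsohn, Every group is the collineation group of some projective
plane, {\it J. Geometry} {\bf2} (1972), 97--106.
\bibitem{pao} G. Paolini, The class of non-Desarguesian projective planes is Borel
complete, {\it Proc. Amer. Math. Soc.} {\bf146} (2018), 4927--4936.
\bibitem{radu} N. Radu, A topological characterization of the Moufang property for
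compact polygons, arXiv:1411.6911.
\bibitem{rz} L. Ribes and P. Zalesskii, {\it Profinite groups}, 2nd edition, Springer,
Berlin, 2010.
\bibitem{szm} H. Salzmann, Homogene kompakte projektive Ebenen, {\it Pacific J. Math.}
{\bf60} (1975), 217--234.
\bibitem{retro} H. Salzmann, Compact planes, mostly 8-dimensional. A retrospect,
arXiv:1402.0304.
\bibitem{cpp} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen and
M. Stroppel, {\it Compact projective planes}, de Gruyter, Berlin, 1995.
\end{thebibliography}
\end{document}
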